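# TORUS ACTIONS ON POLYGON SPACES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for any number of sides, which moduli spaces of polygons in $\mathbf R^3$ are symplectic toric manifolds and which admit a symplectic circle action. In both cases an action exists only if bending flows already provide one. In particular, no smooth space of regular polygons has a non-trivial symplectic circle action, which answers a question of Hausmann and Tolman.

## 1. Introduction

Let $\mathcal P(\alpha)$ be the space of $m$-gons in $\mathbf R^3$ with side-lengths $\alpha=(\alpha_1,\dots,\alpha_m)$, up to orientation-preserving isometry. We assume that $m\ge4$, that $\mathcal P(\alpha)$ is not empty, and that no sum $\sum\pm\alpha_i$ vanishes. Then $\mathcal P(\alpha)$ is a simply connected closed Kähler manifold of complex dimension $m-3$.

Bending a polygon about a diagonal is a Hamiltonian circle action, provided that the diagonal never vanishes ([Kl], [KM]). Hausmann and Knutson [HK1] identified these flows with a reduced Gel′fand-Cetlin system. For $m\le6$, and when suitable pairs of sides have different lengths, they thereby identified $\mathcal P(\alpha)$ with an explicit toric manifold. Our goal is a necessary and sufficient condition, valid for all $m$ and for arbitrary actions.

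Following Hausmann and Tolman [HT], call a set of sides *lopsided* if one of them is longer than all the others together. Let $N(\alpha)$ be the least number of lopsided sets in a partition of the sides. By [HT, Theorem A], the largest torus generated by bending flows has dimension $m-\max\{3,N(\alpha)\}$. We prove:

**Theorem A.** *$\mathcal P(\alpha)$ admits an effective Hamiltonian action of a torus of dimension $m-3$ if and only if $N(\alpha)\le3$.*

**Theorem B.** *$\mathcal P(\alpha)$ admits a non-trivial symplectic circle action if and only if the $\alpha_i$ are not all equal.*

The "if" parts are contained in the formula of [HT], and the new content is the "only if". The closest earlier results are the following.

1. The regular pentagon space has no symplectic circle action [HK3]. The question for more sides is raised in [HT, 5.2]. Pentagon spaces are rational surfaces, so four-dimensional methods apply to them (see [KK]).

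2. A maximal bending torus of dimension at least $m-5$ is a maximal Hamiltonian torus [HT, Theorem B]. This does not bound the dimension of other tori. Indeed, [HT, §5] exhibits maximal tori of different dimensions, as well as tori not conjugate to bending tori.

By Theorems A and B, the largest Hamiltonian torus has dimension exactly $m-\max\{3,N(\alpha)\}$ whenever $N(\alpha)\le4$ or $N(\alpha)=m$. We do not prove this formula for the intermediate values of $N(\alpha)$.

Section 2 recalls the cohomology of $\mathcal P(\alpha)$ and sorts the $\alpha$ with $N(\alpha)\ge4$ into four types. Sections 3 and 4 exclude a moment polytope for each type. Section 5 proves Theorem B by means of equivariant quantum cohomology, and does not depend on Sections 3 and 4. Section 6 contains remarks and open problems.

## 2. Classes, volumes and long triples

We order the sides so that $\alpha_1\ge\dots\ge\alpha_m$, and write $\alpha(I)=\sum_{i\in I}\alpha_i$. A set $I$ is *long* if $\alpha(I)$ exceeds half the perimeter, and *short* otherwise. Any two long sets meet.

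**(2.1)** The space $M=\mathcal P(\alpha)$ is the quotient by $PGL_2(\mathbf C)$ of the space of $m$-tuples in $\mathbf CP^1$ in which only short sets of points coincide ([Kl], [KM]). The tangent line at the $i$th point gives a line bundle $L_i$ on $M$, with Chern class $c_i$. Suppose that no pair is long, so that $m\ge5$. We use the following facts from [Kl] and [HK2].

a) The $c_i$ form a basis of $H^2(M;\mathbf Q)$ and generate the rational cohomology. The integral classes are the $\frac12\sum\delta_ic_i$ with $\delta\in\mathbf Z^m$ and $\sum\delta_i$ even. We regard polynomials in the $c_i$ as functions on $H_2(M;\mathbf R)=\mathbf R^m$. Thus $H_2(M;\mathbf Z)$ consists of the integer vectors whose entries all have the same parity.

b) The space $W$ of quadratic relations is spanned by the $c_i^2-c_j^2$ and by the $(c_i+c_j)(c_i+c_k)$ with $\{i,j,k\}$ long. We write $p$ for the class of $c_i^2$.

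c) The symplectic class is a positive multiple of $\sum\alpha_ic_i$.

The bundle $TM$ is the quotient of $\bigoplus L_i$ by the adjoint bundle. Its first Chern class is therefore $\sum c_i$, and its first Pontryagin class is $(m-2)p$.

**(2.2)** The volume formula ([Kh], [Ma]) states that $\int_M\exp(\sum\alpha_ic_i)=F_m(\alpha)$, where
$$F_m(x)=\frac{-1}{2(m-3)!}\sum_{\varepsilon\in\{\pm1\}^m}\varepsilon_1\cdots\varepsilon_m\,(\varepsilon\cdot x)_+^{m-3}.$$
For a homogeneous polynomial $h$ in the $c_i$, put
$$\operatorname{vol}h=\int_Mh\exp\Big(\sum\alpha_ic_i\Big)=h(\partial)F_m(\alpha).$$
The function $F_m$ is odd in each variable and non-negative on the positive orthant. Moreover $\frac12(\partial_k\pm\partial_j)F_m=F_{m-1}(x_j\pm x_k,\dots)$. When no pair is long, it follows that
$$\operatorname{vol}(c_k+c_j)>0,\qquad\text{and}\qquad\operatorname{vol}(c_k-c_j)>0\ \Rightarrow\ \alpha_j>\alpha_k.$$

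**(2.3)** Suppose that no pair is long and that $M$ is toric, with moment polytope $\Delta$. As $b_2(M)=m$, there are $2m-3$ facets. We denote a facet and its class in $H^2(M;\mathbf Z)$ by the same letter. The following facts are standard [Fu].

- **(T1)** A product of distinct facets is zero if they have no common point, and has positive volume otherwise. This remains true when $\alpha$ is slightly changed.
- **(T2)** $W$ is spanned by the products of two disjoint facets.
- **(T3)** $\sum_DD=\sum c_i$, and $\sum_DD^2\equiv(m-2)c_1^2$ modulo $W$.
- **(T4)** Up to scale, $\Delta=\{(x_D)\mid x_D\ge0,\ \sum x_DD=\frac12\sum\alpha_ic_i\}$, the facet $D$ being $\{x_D=0\}$.

Recall also that a facet of a convex polytope is cut out, within its hyperplane, by the inequalities of the facets which meet it.

**(2.4) Proposition.** *Suppose that $N(\alpha)\ge4$. Then no pair is long, and for some $r$ the long triples are exactly those of one of the following types.*

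*(a) The $\{1,2,j\}$ with $3\le j\le r$ (there are none if $r=2$).*

*(b) The $\{1,i,j\}$ with $2\le i<j\le r$. Here either $r=4$, or $r\ge5$ and all but at most one of $\alpha_2,\dots,\alpha_r$ are equal.*

*(c) All triples in $\{1,\dots,r\}$, with $r=4$.*

*(d) All triples in $\{1,\dots,r\}$, with $r=5$ and four of $\alpha_1,\dots,\alpha_5$ equal.*

*Proof.* Suppose that $\{1,2\}$ is long. Add the sides $3,4,\dots$ to side $1$ for as long as their total stays below $\alpha_1$. Make the next side, if any, a singleton. The remaining sides total less than $\alpha_2$, so $N(\alpha)\le3$. Hence no pair is long.

Next we observe:

$(*)$ If two long triples have exactly one common element, then three of the four other lengths in them are equal.

Indeed, adding the two inequalities shows that the complement of these four sides is lopsided. So the four sides cannot be split into two pairs of unequal lengths, which gives $(*)$.

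If $134$ is short, we have type (a). If $134$ is long and $125$ is short, we have type (b) with $r=4$, or type (c).

Suppose that both are long, and let $r\ge5$ be maximal with $12r$ long. By $(*)$, either $\alpha_3=\alpha_r$ or $\alpha_2=\alpha_4>\alpha_r$. In the second case $\alpha_{r-1}=\alpha_2$, by $(*)$ applied to $12r$ and $\{1,3,r-1\}$. In both cases the long triples containing $1$ are those listed in (b), and we have type (b) if $234$ is short.

If $234$ is long, then $156$ cannot be long, so $r=5$. Apply $(*)$ to $234,125$ and to $234,145$. This gives $\alpha_1=\alpha_4$ or $\alpha_2=\alpha_5$. Then $345$ is long, and we have type (d). ∎

## 3. Long triples with a common side

In Sections 3 and 4 we assume that $N(\alpha)\ge4$ and that $M$ is toric, and we derive a contradiction.

**(3.1)** Let $\alpha$ be of type (a) or (b). Call two distinct indices $i,j\ge2$ *adjacent* if $\{1,i,j\}$ is long. Put
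$$R=-c_1,\qquad V_i=\tfrac12(c_1+c_i)\quad(i\ge2),\qquad V_S=\sum_{i\in S}V_i.$$
Then $W$ is spanned by the $V_i(V_i+R)$ and by the $V_iV_j$ with $i,j$ adjacent. Also $\sum c_i=(m-2)R+2\sum V_i$.

Let $\varepsilon^0=(-1,1,\dots,1)$, and let $\varepsilon^i$ be obtained from it by making the $i$th entry $-1$ as well. At these points $R=1$, $V_j(\varepsilon^0)=0$ and $V_j(\varepsilon^i)=-\delta_{ij}$. So $W$ vanishes at all of them.

**(3.2) Lemma.** *The facets consist of $m-1$ facets $a_k=V_k-V_{P(k)}$, for $2\le k\le m$, and $m-2$ facets $b=R+V_{S(b)}$. They have the following properties.*

*1) The elements $j$ of $P(k)$ are pairwise adjacent and satisfy $\alpha_j>\alpha_k$.*

*2) Each $i$ lies in $S(b)$ for exactly $1+\#\{k\mid i\in P(k)\}$ facets $b$.*

*3) Each $a_k$ is disjoint from some facet $b_k$ of the second kind. The set $S(b_k)$ contains $\{k\}\cup P(k)$, and its other elements are adjacent to $k$.*

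*Proof.* By (T3), the sum $\sum_DD(D-1)$ equals $0$ at $\varepsilon^0$ and $2$ at each $\varepsilon^i$. The facets take integer values at these points. So at $\varepsilon^0$ there are $m-2$ facets equal to $1$ and $m-1$ equal to $0$. At $\varepsilon^i$ exactly one facet takes a value outside $\{0,1\}$, and that value is $-1$ or $2$.

A facet vanishing at $\varepsilon^0$ is a combination of the $V_i$. It has a positive coefficient, because it and all the $V_i$ have positive volume. It is therefore negative at some $\varepsilon^i$. There are $m-1$ such facets and $m-1$ indices, so we can label them so that $a_i(\varepsilon^i)=-1$. All other values of facets at $\varepsilon^i$ are then $0$ or $1$. This gives the stated forms.

For $j\in P(k)$ we have $\operatorname{vol}V_k>\operatorname{vol}V_j$, so $\alpha_j>\alpha_k$ by (2.2). The coefficient of $V_i$ in $\sum D=\sum c_i$ gives 2).

No product $bb'$ lies in $W$. The coefficient of $R$ is $0$ in $a_ka_l$ and is $a_k$ in $a_kb$. The coefficients of $R$ in elements of $W$ span a space of dimension $m-1$. By (T2), each $a_k$ is therefore disjoint from some $b_k$.

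In $a_kb_k\in W$, the monomials $V_i^2$ and $RV_i$ have equal coefficients, and $V_iV_j$ occurs only if $i,j$ are adjacent. This gives the rest of 1) and 3). ∎

**(3.3) Proposition.** *Type (a) does not occur.*

*Proof.* If no triple is long, then $S(b_k)=\{k\}\cup P(k)$ has $k$ as its unique shortest element. The $m-1$ facets $b_k$ are then distinct, which is impossible. So $r\ge3$.

*The polytope.* We have $a_2=V_2$. For $k\ge3$, the set $P(k)-\{2\}$ is empty or consists of one element $\pi(k)$, the *parent* of $k$. This defines a rooted forest on $\{3,\dots,m\}$. The set $S(b_k)-\{2\}$ consists of $k$ and its parent, if any. Hence $b_3,\dots,b_m$ are distinct and exhaust the facets of the second kind.

Let $C=\{k\mid 2\in P(k)\}$. By (3.2), $2$ lies in $S(b_k)$ for all $k\in C$ and for exactly one more index $k_0$, and $k_0\le r$. Let $T$ consist of $k_0$ and its descendants.

Write $y_k$ and $x_k$ for the coordinates of (T4) attached to $a_k$ and $b_k$. For $k\ge3$ put $d_k=y_k+x_k$ and $z_k=y_k-x_k$. Then $\Delta$ is defined by $y_2\ge0$, $|z_k|\le d_k$ and
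$$d_k=\alpha_k+\sum_{\pi(l)=k}z_l,\qquad\sum_{k\text{ a root}}z_k=\alpha_1-\alpha_2,\qquad y_2+x_{k_0}=\alpha_2+\sum_{k\in C}z_k.\tag{1}$$

For $k\ge3$ with $k\ne k_0$, let $t_k=y_k$ if $k\in C$ and $t_k=x_k$ otherwise. These $m-3$ functions are affine coordinates on $\Delta$, and (1) gives
$$y_2=\sum_{k\ne k_0}t_k-\mu,\qquad\text{where }2\mu=\sum_{k\ge3}\alpha_k-\alpha_1-\alpha_2.$$

Recall that $V_2(V_2+R)=0$ and that $V_2V_k=0$ for $3\le k\le r$. So $a_2$ is disjoint from $a_{k_0}$ and $b_{k_0}$. For every other $k$ with $3\le k\le r$, it is disjoint from the facet $\{t_k=d_k\}$. If $k>r$, no proper descendant of $k$ lies in $C$. Therefore $a_2$ is given by
$$t\ge0,\qquad\sum_{k\ne k_0}t_k=\mu,\qquad t_k+2\sum_lt_l\le\alpha_k+\sum_l\alpha_l\quad(k>r),\tag{2}$$
where $l$ runs over the proper descendants of $k$.

*Two lopsided sets.* Let $D$ be $a_{k_0}$ or $b_{k_0}$, and let $t_{k_0}$ be its coordinate. Give $k$ the sign $+$ if $t_k$ is the coordinate $x_k$, and the sign $-$ if it is $y_k$. Let $s_k$ be the product of these signs along the path from $k$ to its root, both ends included. With $u_k=\alpha_k-2t_k$, the equations above give
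$$\sum s_ku_k=\alpha_1-\alpha_2,\qquad\sum u_k=\alpha_1+\alpha_2-2(y_2+t_{k_0}).$$
Let $B=\{k\mid s_k=-s_{k_0}\}$. Put $i=1$ if $s_{k_0}=-1$, and $i=2$ otherwise. Then
$$y_2+t_{k_0}=2(t(B)-\tau),\qquad\text{where }t(B)=\sum_{k\in B}t_k,\quad2\tau=\alpha(B)-\alpha_i.$$
Since $a_2\cap D=\emptyset$, we have $t(B)>\tau$ on $\Delta$.

Suppose that $\tau\ge0$, and let $B'$ be the complement of $B\cup\{k_0\}$ in $\{3,\dots,m\}$. At a point of $a_2$ we have $\mu\ge t(B)>\tau$. At a point of $D$ we have $t(B')=\mu-2\tau+t(B)>\mu-\tau$.

Scale the $B$-coordinates of the first point down to total $\tau$, and the $B'$-coordinates of the second down to total $\mu-\tau$. Each inequality in (2) involves only $B$ or only $B'$, holds on all of $\Delta$, and is preserved by scaling down. So these coordinates together define a point of $a_2$ with $t(B)=\tau$, a contradiction. Thus $\{i\}\cup B$ is lopsided.

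Changing the choice of $D$ reverses $s_k$ exactly for $k\in T$. The two lopsided sets so obtained, with $T$ removed, therefore partition the complement of $T$.

*The third set.* Suppose that $T$ is not lopsided. Then the sides in $T$ form a closed polygon. For each $k\in T$, start from the side $k$ and add, one child $l$ at a time, the sum of the sides in the subtree of $l$. Let $z_l$ be the change of length at that step, and $d_k$ the final length. Then $|z_l|\le d_l$, the first equation of (1) holds on $T$, and $d_{k_0}=0$. Set $z_{k_0}=0$.

Outside $T$, take the $z_k$ of a point of $a_{k_0}$. At that point $z_{k_0}\le0$, and we have raised it to $0$. If $k_0$ has a parent, this only increases $d_{\pi(k_0)}$. If $k_0$ is a root, it increases the sum over the roots. In that case we restore the value $\alpha_1-\alpha_2\ge0$ by multiplying the $z_k$ of all roots by a common factor in $[0,1]$.

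Define $y_2$ by (1). We obtain a point with $x_{k_0}=y_{k_0}=0$ which satisfies every inequality except perhaps $y_2\ge0$. It lies in $a_{k_0}$, since $a_2$ does not meet that facet. This contradicts $a_{k_0}\cap b_{k_0}=\emptyset$. So $T$ is lopsided, and $N(\alpha)\le3$. ∎

## 4. The zonotope of the small sides

Now let $\alpha$ be of type (b), (c) or (d). The sides $k>r$ lie in no long triple. Call a linear combination of $c_1,\dots,c_r$ a *core* class.

In type (c), the relations in $W$ among core classes form a space of dimension $7$. They are the quadrics vanishing at
$$\xi^1=(1,1,-1,-1),\qquad\xi^2=(1,-1,1,-1),\qquad\xi^3=(1,-1,-1,1).$$
In type (d) they form a space of dimension $14$. They are the quadrics killed by the pairing
$$c_i\cdot c_i=-3,\qquad c_i\cdot c_j=1\quad(i\ne j),\tag{3}$$
which has signature $(1,4)$. In both types $p\ne0$.

**(4.1) Lemma.** *There is a rooted forest on $\{r+1,\dots,m\}$ such that the facets are $2r-3$ core classes together with one disjoint pair $\frac12(c_k\pm\ell_k)$ for each $k>r$. Here $\ell_k=c_{\pi(k)}$ if $k$ has a parent $\pi(k)$, and $\ell_k$ is a core class if $k$ is a root.*

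*Proof.* In type (b), take the pairs $a_k,b_k$ of (3.2), with $\ell_k=R+2V_{P(k)}$. By part 2) of that lemma, no other $S(b)$ contains an index greater than $r$.

In types (c) and (d), an element of $W$ is $\sum_{k>r}u_kc_k^2$ plus a quadric in core classes. Suppose it is a product of two linear forms and $u\ne0$. As $p\neq0$, it is then proportional to $c_k^2-c_l^2$ with $k,l>r$, or to $c_k^2-\ell^2$ with $\ell$ a non-zero core class. Either factor determines such a product up to scale.

By (T2) we can choose $m-r$ products of disjoint facets whose vectors $u$ are independent. They define a rooted forest and $2(m-r)$ distinct facets $\lambda_k^\pm(c_k\pm\ell_k)$.

Let $s\le2r-3$ be the number of core facets. Let $w\le\binom s2$ be the dimension spanned by the products of disjoint core facets. By (T2), $\dim W\le\frac12(2m-3-s)+w$. This reads
$$7\le\tfrac12(5-s)+w\ \text{ in type (c)},\qquad14\le\tfrac12(7-s)+w\ \text{ in type (d)}.$$
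So $s=2r-3$, except possibly when $r=5$, $s=6$ and $w=14$.

In that case the six facets span the core classes, and at least fourteen of their fifteen pairs are orthogonal for (3). At least four of them are thus orthogonal to all the others. These are non-isotropic, so they do not appear in the linear relation among the six. The other two are then proportional, and $w\le11$, a contradiction.

It remains to find the scalars. No element of $W$ contains a monomial $c_kc_j$ with $k>r$ and $j\ne k$. So (T3) gives $(\lambda_k^+)^2=(\lambda_k^-)^2$. The coefficient of $c_k$ in $\sum D=\sum c_i$ gives
$$\lambda_k^++\lambda_k^-+\sum_{\pi(l)=k}(\lambda_l^+-\lambda_l^-)=1.$$
By induction from the leaves, $\lambda_k^\pm=\frac12$. ∎

**(4.2)** For $k>r$, let $\ell(k)$ be the core class attached to the root of its tree, so that $c_k^2-\ell(k)^2\in W$. We identify $\ell(k)$ with its vector of coefficients in $\mathbf R^r$. By (2.1) this vector is integral and has odd sum. Define the zonotope
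$$Z=\Big\{(\alpha_1,\dots,\alpha_r)+\sum_{k>r}z_k\,\ell(k)\ \Big|\ |z_k|\le\alpha_k\Big\}\subset\mathbf R^r.$$

Call a sign vector *free* if it is constant on no long triple. The space $W$ vanishes at free vectors. So $\varepsilon\cdot\ell(k)=\pm1$ for every free $\varepsilon\in\{\pm1\}^r$. This has two consequences, for $\varepsilon,\varepsilon'$ free.

- **(Z1)** If $\varepsilon$ has at most two negative entries, then $\varepsilon\cdot x$ has a positive maximum on $Z$, because pairs are short.
- **(Z2)** Let $G$ be the face of $Z$ on which $(\varepsilon+\varepsilon')\cdot x$ is maximal. Each of $\varepsilon\cdot x$ and $\varepsilon'\cdot x$ attains its maximum over $Z$ somewhere on $G$. If all three maxima are positive then, $G$ being connected, both forms are positive on a non-empty open subset of $G$.

For $r\le n\le m$, put
$$\Phi_n(x)=\frac{-1}{2(n-3)!}\sum_{\varepsilon\in\{\pm1\}^n}\varepsilon_1\cdots\varepsilon_n\,\theta_\varepsilon(x)\,(\varepsilon\cdot x)^{n-3}.$$
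Here $\theta_\varepsilon=1$ if $\varepsilon$ is positive on some long triple, and $\theta_\varepsilon=0$ if it is negative on some long triple. If $\varepsilon$ is free, $\theta_\varepsilon$ is the indicator function $[\varepsilon\cdot x>0]$.

**(4.3) Lemma.** *Let $h$ be a product of at most $r-3$ distinct core facets. Let $G$ be a face of $Z$, possibly a vertex or $Z$ itself. Then $h(\partial)\Phi_r$ has non-negative integral over $G$, for a positive measure with support $G$. For $G=Z$ the integral is $\operatorname{vol}h$.*

*Proof.* Near $\alpha$ we have $\Phi_m=F_m$, so there $\Phi_m$ is killed by the operators $\partial_k^2-\ell(k)(\partial)^2$. Each free term is killed separately. Hence so is the polynomial formed by the non-free terms. This polynomial is odd in $x_m$, and its derivative in $x_m$ at $x_m=0$ is twice the corresponding polynomial of $\Phi_{m-1}$.

D'Alembert's formula for this polynomial, and direct integration for the free terms, give
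$$\Phi_m(x,x_m)=\int_{-x_m}^{x_m}\Phi_{m-1}\big(x+z\ell(m)\big)\,dz.$$
Iterating,
$$\Phi_m(x)=\int_{|z_k|\le x_k}\Phi_r\Big((x_1,\dots,x_r)+\sum_{k>r}z_k\ell(k)\Big)dz.$$
The operator attached to $\frac12(c_k\pm\ell(k))$ replaces integration in $z_k$ by evaluation at $z_k=\pm x_k$.

The face $G$ is obtained by choosing some of the trees and a sign for each, and setting $z_k=\pm\alpha_k$ throughout each chosen tree. Let $\Pi$ be the product of the corresponding classes $\frac12(c_k\pm\ell(k))$. In the presence of the factor of $\pi(k)$, the factor of $k$ can be replaced by $\frac12(c_k+c_{\pi(k)})$. So $h\Pi$ is a product of distinct facets, and $\operatorname{vol}(h\Pi)\ge0$ by (T1).

This volume is the stated integral. The integral is unambiguous, since by genericity no vertex of $Z$ lies on a hyperplane $\varepsilon\cdot x=0$ with $\varepsilon$ free. ∎

By (T1), all inequalities deduced below from (4.3) continue to hold when $\alpha$ is slightly changed. The next lemma turns them into a partition.

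**(4.4) Lemma.** *Let $I_1,I_2,I_3$ be a partition of $\{1,\dots,r\}$, let $i_\nu\in I_\nu$, and put $\gamma_\nu(x)=x_{i_\nu}-\sum_{j\in I_\nu-\{i_\nu\}}x_j$. If the three forms $\gamma_\nu$ are non-negative on $Z$ for all length vectors near $\alpha$, then $N(\alpha)\le3$.*

*Proof.* The minimum of $\gamma_\nu$ on $Z$ is $\gamma_\nu(\alpha)-\sum_{k>r}\alpha_k|\gamma_\nu(\ell(k))|$. This is a non-zero linear form in the lengths which is non-negative near $\alpha$, so it is positive at $\alpha$.

As $\ell(k)$ has odd sum, some $\gamma_\nu(\ell(k))$ is odd. Add $k$ to that $I_\nu$. The three resulting sets are lopsided. ∎

**(4.5) Proposition.** *Type (b) does not occur.*

*Proof.* Put $Q=\{2,\dots,r\}$ and $e=r-3\ge1$. On $\mathbf R^r$ define $\lambda=\frac12\varepsilon^0\cdot x$ and $\mu_j=\frac12\varepsilon^j\cdot x=\lambda-x_j$. The free vectors are $\pm\varepsilon^0$ and the $\pm\varepsilon^j$ with $j\in Q$.

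The sum of $\varepsilon_1\cdots\varepsilon_r(\varepsilon\cdot x)^e$ over all $\varepsilon$ with $\varepsilon_1=1$ is zero. Subtracting it from the sum which defines $\Phi_r$, we find that for $h$ of degree $s\le e$ the function $h(\partial)\Phi_r$ is a positive multiple of
$$h(\varepsilon^0)\,\lambda_+^{e-s}-\sum_{j\in Q}h(\varepsilon^j)\,(\mu_j)_+^{e-s},\tag{4}$$
where $y_+^0$ means $[y>0]$.

The core facets are the $a_j$ with $j\in Q$, and $e+1$ facets $b$. Say that $j$ *belongs* to $b$ if $j\in S(b)$. Then $b(\varepsilon^j)$ is $0$ if $j$ belongs to $b$, and $1$ otherwise. By (3.2), each $j\in Q$ belongs to exactly $1+\#\{k\in Q\mid j\in P(k)\}$ core facets $b$.

We establish four inequalities on $Z$. All indices lie in $Q$.

*(i) $x_j\ge0$.* The vertex which maximizes $\mu_j$ minimizes $x_j=\lambda-\mu_j$, by (Z2). There $\mu_j>0$, by (Z1). Formula (4) with $h=1$ then gives $\lambda\ge\mu_j$.

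*(ii) If $i\in P(v)$, then $x_i\ge x_v$.* Otherwise $\mu_i-\mu_v$ is positive on the face $G$ where it is maximal. For $h=a_v$, the expression (4) is at most $(\mu_v)_+^{e-1}-(\mu_i)_+^{e-1}$. This is non-positive on $G$. It is negative where $\mu_i>0$ if $e\ge2$, and where $\mu_i>0>\mu_v$ if $e=1$. By (Z1) and (Z2) this happens on a non-empty open subset of $G$, contrary to (4.3).

*(iii) If $i\ne j$ both belong to just one core facet $b$, the same for both, then $\mu_i+\mu_j\le0$.* Let $h$ be the product of the other $e$ core facets $b$. Then (4) is at most $1-[\mu_i>0]-[\mu_j>0]$. We conclude as in (ii), on the face where $\mu_i+\mu_j$ is maximal.

*(iv) If there are $e-1$ core facets $b$ to which none of three distinct indices $i,j,v$ belongs, then $\lambda\ge\mu_i+\mu_j+\mu_v$.* Taking their product for $h$ gives $\lambda_+\ge(\mu_i)_++(\mu_j)_++(\mu_v)_+$ at every vertex. This suffices at a vertex where $\lambda\ge0$. Where $\lambda<0$, the three $\mu$'s are non-positive, and $\lambda\ge\mu_v$ by (i).

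Note that
$$-\mu_i-\mu_j=x_1-\sum_{l\in Q-\{i,j\}}x_l,\qquad\lambda-\mu_i-\mu_j-\mu_v=x_1-\sum_{l\in Q-\{i,j,v\}}x_l.$$
In situation (iii), Lemma (4.4) thus applies to the sets $\{i\}$, $\{j\}$ and the rest. In situation (iv) with $i\in P(v)$, it applies to $\{i,v\}$, $\{j\}$ and the rest. We show that one of these two situations occurs.

If $P(k)=\emptyset$ for all $k\in Q$, then each of the $e+2$ elements of $Q$ belongs to exactly one of $e+1$ facets. So (iii) occurs.

Otherwise choose $v\in Q$ with $P(v)\ne\emptyset$. If $e=1$, then (iv) occurs trivially. Let $e\ge2$. We claim that $v$ is unique. If $v'$ were another such index, the condition on the lengths in type (b) would force $P(v)=P(v')=\{2\}$. For $h=a_va_{v'}$, the expression (4) would be $-(\mu_2)_+^{e-2}$, contrary to (4.3) and (Z1).

So each $j\in Q-P(v)$ belongs to a single core facet $g(j)$, and $g(v)=b_v$. Each $i\in P(v)$ belongs to $g(v)$ and to exactly one other core facet $g(i)$. There are $i\ne j$ in $Q$ with $g(i)=g(j)$. If neither lies in $P(v)$, then (iii) occurs. If $i\in P(v)$, then $j\ne v$ and (iv) occurs. ∎

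**(4.6) Proposition.** *Type (c) does not occur.*

*Proof.* Here
$$2\Phi_4=x_1+x_2+x_3+x_4-\sum_{\nu=1}^3|\xi^\nu\cdot x|,$$
which is at most $4x_i$ for every $i$. Applying (4.3) at the vertices, we get $x_i\ge0$ on $Z$.

By (T3) and (4.1), the five core facets satisfy $\sum D(\xi^\nu)^2=2$ for each $\nu$. So exactly two of them are non-zero at $\xi^\nu$, with values $\pm1$. We have
$$D(\partial)\Phi_4=\kappa_D-\sum_\nu\big[D(\xi^\nu)\,\xi^\nu\cdot x>0\big],\qquad2\kappa_D=D(1,1,1,1)+\sum_\nu|D(\xi^\nu)|.$$
The $\kappa_D$ are integers, because $(1,1,1,1)+\sum\xi^\nu=(4,0,0,0)$. They are positive, because $\operatorname{vol}D>0$. Their sum is $\frac12(4+6)=5$. So they all equal $1$.

Some core facet $D$ is non-zero at two of the $\xi^\nu$. Let $\varepsilon,\varepsilon'$ be the two corresponding vectors $D(\xi^\nu)\xi^\nu$. Then
$$D(\partial)\Phi_4\le1-[\varepsilon\cdot x>0]-[\varepsilon'\cdot x>0].$$
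By (Z1), (Z2) and (4.3), $(\varepsilon+\varepsilon')\cdot x\le0$ on $Z$. This form is $2(x_j-x_i)$ for some $i\ne j$. Lemma (4.4) now applies to $\{i,j\}$ and the two remaining singletons. ∎

**(4.7) Proposition.** *Type (d) does not occur.*

*Proof.* No vector is free, and $\Phi_5$ is the quadratic polynomial whose Hessian is (3). For a vertex $x$ of $Z$, the class $\Pi$ in the proof of (4.3) is therefore non-zero. It is a two-dimensional face of $\Delta$, and the intersection numbers of core classes on the corresponding toric surface are given by (3).

As (3) is non-degenerate, all seven core facets cut sides of this face, which is thus a heptagon. Moreover $D\cdot\sum x_ic_i>0$ for each of them. This last inequality then also holds at the centre of $Z$. After reordering and scaling, the centre is $(a,1,1,1,1)$ with $0<a<2$.

Write a core facet as $D=\frac12\sum\delta_ic_i$, and put $k=\frac12\sum\delta_i=D\cdot\sum_{i\le5}c_i$. Then $D\cdot D'=kk'-\delta\cdot\delta'$. Each side meets two others, so $D\cdot D=k-2$.

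At least two sides have $k\le0$. Otherwise we could number the sides cyclically $D_0,\dots,D_6$ with $D_i\cdot D_i\ge-1$ for $i\ne0$. The classes $D_1+D_2$ and $D_4+D_5$ would be non-zero, orthogonal and of non-negative square, hence proportional. But $D_0$ pairs to $1$ with the first and to $0$ with the second.

Consider a side with $k\le0$. Let $u\in\mathbf R^4$ be $(\delta_2,\dots,\delta_5)$ minus its mean. The equation $D\cdot D=k-2$ and the positivity at the centre read
$$|u|^2=2+k(\delta_1-1)-\tfrac54\delta_1^2,\qquad2(a-1)\delta_1<ak.$$
In particular $a\ne1$. If $a<1$, then $\delta_1\ge1$, which forces $\delta_1=1$. If $a>1$, then $\delta_1<k$, which forces $(k,\delta_1)=(0,-1)$ or $(-1,-2)$. In every case $|u|^2\le\frac34$.

For two such sides we obtain
$$D\cdot D'=\tfrac12(k\delta_1'+k'\delta_1)-\tfrac54\delta_1\delta_1'-u\cdot u'\le-\tfrac54+\tfrac34<0.$$
This is impossible for distinct sides. ∎

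Propositions (2.4), (3.3) and (4.5)–(4.7) prove Theorem A.

## 5. Regular polygons and quantum cohomology

If two lengths differ, then $N(\alpha)<m$ and there is a bending circle. If all lengths are equal, then $m=2n+1$ is odd, and the case $m=5$ is [HK3, Theorem 3.2]. So let $M=\mathcal P(1,\dots,1)$ with $m\ge7$, and let a circle act symplectically on $M$. The action is Hamiltonian, since $M$ is simply connected. We show that it is trivial.

By (2.1), $M$ is monotone. Klyachko's formula for the Poincaré polynomial ([Kl], [HK2, §4]) gives its Euler characteristic $\chi$:
$$2\chi=m\binom{m-1}{n}-2^{m-1}.\tag{5}$$

**(5.1)** The *degree* of $\beta\in H_2(M;\mathbf Z)$ is its Chern number $\sum\beta_i$. Let $\Gamma$ be the monoid formed by $0$ and the classes of positive degree, and write $q^\beta$ for the corresponding elements of $\mathbf C[\Gamma]$. Let $f_i$ be twice the $i$th basis vector, and put $q_i=q^{f_i}$. We halve cohomological degrees, and write $t$ for the equivariant parameter.

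We use the equivariant genus zero Gromov-Witten invariants of a closed Hamiltonian $S^1$-manifold ([Hi]; see also [GK], [Lu]). They satisfy the Kontsevich-Manin axioms, and at $t=0$ they give the ordinary invariants. Hence
$$QH=H^*_{S^1}(M;\mathbf C)\otimes\mathbf C[\Gamma]$$
carries a graded, commutative and associative product $*$. All sums are finite, by monotonicity and Gromov compactness. The module $QH$ is free of rank $\chi$ over $\mathbf C[\Gamma][t]$. At $q=0$ the product is the equivariant cup product, and at $t=0$ it is the ordinary quantum product.

**(5.2) Lemma.** *In ordinary quantum cohomology, $c_i*c_i=p+4q_i$.*

*Proof.* Only classes of degree $1$ and $2$ contribute. We compute with the complex structure of (2.1). A rational curve of class $\beta$ gives a ruled surface with sections $s_1,\dots,s_m$, where $s_i^2=\beta_i$. Two distinct sections satisfy $\beta_i+\beta_j=2s_i\cdot s_j\ge0$.

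A stable map of degree $1$ has a single non-constant component, and all its $\beta_i$ are odd. Suppose it meets the open set where at most one pair of points coincides. If all $\beta_i$ are positive, the degree is at least $m$. If the least one is $-k<0$, the degree is at least $(m-2)k-2k\ge3$. Both are impossible. So these curves lie in a subvariety of complex codimension $2$. They miss a generic real $2$-cycle and contribute nothing.

Now take a stable map of degree $2$ through a configuration of distinct points. Let $\beta$ be the class of a non-constant component through that configuration. A negative $\beta_i$ would make the degree at least $m-2$. So all $\beta_i\ge0$, and by parity $\beta=f_j$ for some $j$.

The sections other than $s_j$ are then disjoint and trivialize the surface, and $s_j$ is a graph of degree one. Thus the curve is the one on which only the $j$th point moves. It is unique and has trivial normal bundle, so it counts $+1$. By the divisor axiom, its contribution to $c_i*c_i$ is $c_i(f_j)^2q_j=4\delta_{ij}q_j$. ∎

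**(5.3)** Choose equivariant lifts of the $c_i$. By the graded Nakayama lemma, $QH$ is the quotient of $\mathcal R=\mathbf C[\Gamma][t,c_1,\dots,c_m]$ by an ideal $\mathcal I$. Give $\mathcal R$ the Poisson bracket with $\{c_i,q^\beta\}=\beta_iq^\beta$, all other brackets of generators being zero.

Then $\{\mathcal I,\mathcal I\}\subset\mathcal I$. This is due to Givental and Kim [GK], and we recall the argument. Put $\partial_iq^\beta=\beta_iq^\beta$. By associativity and the divisor axiom, the operators $\hbar\partial_i+c_i*$ on $QH[\hbar]$ commute. Substituting them for the $c_i$ in $f\in\mathcal R$, with coefficients on the left, gives an operator $\hat f$. It is divisible by $\hbar$ if and only if $f\in\mathcal I$. Finally, $[\hat f,\hat g]\equiv\hbar\,\widehat{\{f,g\}}$ modulo $\hbar^2$.

**(5.4) Lemma.** *For suitable lifts $c_i$ and constants $\kappa_i\in\mathbf C$, the element $w=c_i*c_i-4q_i-\kappa_it^2$ of $QH$ does not depend on $i$.*

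*Proof.* Let $U=\{u\in\mathbf C^m\mid\sum u_i=0\}$, and put $H_u=\sum u_i(c_i^2-4q_i)$ for $u\in U$. By (5.2), $\mathcal I$ contains elements $H_u+tg_u$ with
$$g_u=\sum_i\lambda_i(u)c_i+\sum_{\deg\beta=1}\mu_\beta(u)q^\beta+\kappa(u)t,$$
where the coefficients are linear in $u$.

As $\{H_u,H_v\}=0$, the bracket of two such elements has degree at most one in the $c_i$. It lies in $\mathcal I$, and $1,c_1,\dots,c_m$ are part of a basis of $QH$. So it is zero. Its coefficient of $t$ gives $\{H_u,g_v\}=\{H_v,g_u\}$, where
$$\{H_u,g_v\}=8\sum_iu_i\lambda_i(v)q_i+2\sum_{i,\beta}u_i\beta_i\mu_\beta(v)c_iq^\beta.$$

The coefficient of $q_i$ shows that the linear form $\lambda_i$ on $U$ is a multiple of $u_i$. It can therefore be removed by adding a multiple of $t$ to $c_i$. In degree $1$ all $\beta_i$ are odd. So $\mu_\beta$ is a multiple of $u_i$ for every $i$, and hence vanishes. ∎

**(5.5)** Set $t=1$ and extend scalars to the fraction field $K$ of $\mathbf C[\Gamma]$. We get a $K$-algebra $A$ of dimension $\chi$. The field $K$ is the field of rational functions in $q_1,\dots,q_{m-1}$ and $q^{(1,\dots,1)}$.

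If $w$ is a complex number in some residue field of $A$, then that field contains square roots of the $m-1$ elements $4q_i+w+\kappa_i$ with $i<m$. Its degree over $K$ is then divisible by $2^{m-1}$. But $2^{m-1}$ does not divide $\chi$, by (5), since $m$ is odd and $\binom{m-1}n<2^{m-1}$. So $A$ has a residue field $L$ in which $w$ is transcendental over $\mathbf C$.

Let $L'$ be obtained from $L$ by adjoining elements $\rho_i$ and $\sigma_i$ with
$$\rho_i^2=q_i,\qquad\rho_1\cdots\rho_m=q^{(1,\dots,1)},\qquad\sigma_i^2=w+\kappa_i.$$
Put $y_i=(c_i+\sigma_i)/2\rho_i$. Then
$$c_i=\rho_i(y_i+y_i^{-1}),\qquad\sigma_i=\rho_i(y_i-y_i^{-1}).$$
So $L'$ is generated over $\mathbf C$ by the $\sigma_i$ and the $y_i$. It has transcendence degree $m$.

**(5.6) Lemma.** *The $\kappa_i$ are all equal. If the $\sigma_i$ are chosen equal to one element $\sigma$, then $\sigma$ and $\eta=y_1\cdots y_m$ are algebraically dependent over $\mathbf C$.*

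*Proof.* By (5.3) and (5.4), the derivations $X_u=\{H_u,\cdot\}$, for $u\in U$, act on $A$. In characteristic zero a derivation preserves the minimal primes. So they act on $L$, and they extend to $L'$. From $X_uc_i=8u_i\rho_i^2$ and $X_u\rho_i=2u_ic_i\rho_i$ we obtain
$$X_u\sigma_i=0,\qquad X_uy_i=-2u_i\sigma_iy_i.$$

The monomials in the $y_i$ are thus simultaneous eigenvectors over the field $\mathbf C(\sigma_1,\dots,\sigma_m)$. This field has transcendence degree $1$, so the monomials are linearly dependent over it. Hence two of them have the same eigenvalues.

This gives a non-zero $\nu\in\mathbf Z^m$ such that $\nu_i\sigma_i$ is independent of $i$. Then $\nu_i^2(w+\kappa_i)$ is independent of $i$. As $w$ is transcendental, the $\kappa_i$ are equal.

With all $\sigma_i=\sigma$, the $X_u$ also kill $\eta$. The monomials in $y_1,\dots,y_{m-1}$ have distinct systems of eigenvalues. So these $m-1$ elements are algebraically independent over $\mathbf C(\sigma,\eta)$, and that field has transcendence degree $1$. ∎

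Let $G(\sigma,\eta)=\sum_{k=0}^dg_k(\sigma)\eta^k$ be the irreducible relation. As $\sigma$ is transcendental and $\eta\ne0$, we have $d\ge1$ and $g_0g_d\ne0$, and $G(0,\eta)$ is not the zero polynomial.

The following count is modelled on Möbius's count of the polygons with given sides which are inscribed in a circle (see [MRR, §5]).

**(5.7) Lemma.** $[L':\mathbf C(\rho_1,\dots,\rho_m)]\ge2d\chi+2^{m-1}(\deg g_0+\deg g_d)$.

*Proof.* The hypersurface $G(\sigma,y_1\cdots y_m)=0$ in $\mathbf C\times(\mathbf C^*)^m$ is the product of an irreducible curve and a torus. Its function field is $L'$. The required degree is therefore the number of solutions with $\sigma\ne0$, counted with multiplicity, of
$$G(\sigma,y_1\cdots y_m)=0,\qquad y_i^2-(\sigma/\rho_i)y_i-1=0\quad(1\le i\le m),$$
where the $\rho_i$ are indeterminates. This is the number of non-zero roots of the polynomial
$$E(\sigma)=\prod G(\sigma,y_1\cdots y_m),$$
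the product being taken over the $2^m$ choices of roots of the quadratic equations.

At $\sigma=\infty$ the choices are $y_i\sim\pm(\sigma/\rho_i)^{\varepsilon_i}$, with $\varepsilon\in\{\pm1\}^m$. The leading coefficients of the terms $g_k\eta^k$ are multiples of distinct monomials in the $\rho_i$, so they do not cancel. The factor indexed by $\varepsilon$ has degree at least $\deg g_d+d\sum\varepsilon_i$ if $\sum\varepsilon_i>0$, and at least $\deg g_0$ otherwise. Since $\sum_{k=0}^n(m-2k)\binom mk=m\binom{m-1}n$, we get
$$\deg E\ge d\,m\binom{m-1}n+2^{m-1}(\deg g_0+\deg g_d).$$

At $\sigma=0$ the choices are $y_i=\pm1+\sigma/2\rho_i+\cdots$. Half of them give $\eta(0)=1$, and half give $\eta(0)=-1$. In each case $\eta'(0)$ is transcendental over $\mathbf C$. So the order of vanishing of the factor is the multiplicity of the curve $G=0$ at $(0,\pm1)$.

These two multiplicities add up to at most $\deg G(0,\cdot)\le d$. Hence $E$ vanishes at $0$ to order at most $2^{m-1}d$. Formula (5) finishes the proof. ∎

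**(5.8)** *End of the proof of Theorem B.* We have
$$[L':\mathbf C(\rho_1,\dots,\rho_m)]\le2[L:K]\le2\chi.$$
Comparing with (5.7), we find that $A=L$, that $d=1$, and that $g_0$ and $g_1$ are constants. So $\eta$ is a constant, and $L'=\mathbf C(\sigma,y_1,\dots,y_{m-1})$ is purely transcendental.

For $s\in\mathbf C^*$, consider the automorphism of $L'$ which sends $\sigma$ to $s\sigma$ and fixes the $y_i$. It multiplies $c_i$ by $s$ and $q^\beta$ by $s^{\deg\beta}$, so it preserves $K$ and $L$. It follows that the $k$th coefficient of the characteristic polynomial of $c_i$ on $A$ is homogeneous of degree $k$.

These coefficients lie in $\mathbf C[\Gamma]$, so for $k\ge1$ they vanish at $q=0$. Thus $c_i$ is nilpotent in $H^*_{S^1}(M;\mathbf C)/(t-1)$, and it restricts to zero at every fixed point.

The equivariant symplectic class is a linear combination of the $c_i$ and $t$. So the moment map takes the same value at all fixed points, and in particular at its maximum and its minimum. The action is trivial. ∎

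## 6. Remarks and open problems

**(6.1)** When $N(\alpha)\le3$, the method of [HK1, §§5–6] identifies the toric manifold. Partition the sides into three lopsided sets $I_\nu$, with longest sides $i_\nu$. Bend along the partial sums of each $I_\nu$, starting from $i_\nu$, and let $z_k$ be the change of length caused by adding the side $k$. The moment polytope is the part of the box $\prod[-\alpha_k,\alpha_k]$ where the three numbers
$$\alpha_{i_\nu}+\sum_{k\in I_\nu-\{i_\nu\}}z_k$$
satisfy the triangle inequalities. By Theorem A and Delzant's theorem [De], these polytopes account for all toric polygon spaces up to symplectomorphism.

**(6.2)** If no triple is long, then $\mathcal P(\alpha)$ does not even have the rational cohomology ring of a symplectic toric manifold. The only reducible quadrics in $W$ are then the multiples of the $c_i^2-c_j^2$, so (T2) would require $2m-2$ facets. In particular the regular heptagon space is not diffeomorphic to a toric manifold (compare the question in [HR, 6.9]).

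**(6.3)** Deciding whether $\mathcal P(\alpha)$ is toric is NP-hard. Let $w_1,\dots,w_k\le S$ be positive integers with sum $2S$. By Theorem A, the space $\mathcal P(S+\frac14,S+\frac14,S+\frac14,S,w_1,\dots,w_k)$ is toric exactly when the $w_i$ split into two sets with equal sums.

**(6.4)** Is the largest dimension of a Hamiltonian torus always $m-\max\{3,N(\alpha)\}$? The first case not covered here is that of a $2$-torus acting on $\mathcal P(a,1,1,1,1,1)$, with $0<a\le2$ and $a\ne1$. The argument of Section 5 does not apply as it stands, because classes of positive area and non-positive degree enter the relations of (5.4).
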